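\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\calI}{\mathcal I}
\newcommand{\s}{\mathfrak{sl}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Indices for the Galois image of elliptic curves over $\QQ$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

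\begin{abstract}
For a non-CM elliptic curve $E/\QQ$, the image of the adelic Galois representation has finite index in $\GL_2(\Zhat)$. Zywina proved that if the mod $\ell$ representations are surjective beyond a fixed bound, then, outside finitely many $j$-invariants, this index is one of $38$ explicit integers, and that each of them occurs infinitely often. His proof is a computer search through more than a thousand groups. We give a proof that can be checked by hand and does not use the classification of congruence subgroups of genus $0$ and $1$. Most of the search is replaced by two estimates, a count of supersingular points and a bound for the abelian covers of a modular curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $E$ be an elliptic curve over $\QQ$. Its torsion points give a representation $\rho_E\colon\Gal_\QQ\to\GL_2(\Zhat)$, whose reduction modulo $\ell$ we write as $\rho_{E,\ell}$. When $E$ is non-CM, the image is open by a theorem of Serre \cite{Ser72}. Put
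\[
\calI:=\left\{\begin{array}{c}2,4,6,8,10,12,16,20,24,30,32,36,40,48,54,60,72,84,96,108,112,120,144,\\ 192,220,240,288,336,360,384,504,576,768,864,1152,1200,1296,1536\end{array}\right\}.
\]
We give a new proof of the following two theorems from \cite{Zyw15}.

\begin{thm}[Zywina]\label{T:main}
For every integer $c$ there is a finite set $J\subseteq\QQ$ with the following property. If $E/\QQ$ is an elliptic curve, $j_E\notin J$, and $\rho_{E,\ell}$ is surjective for every prime $\ell>c$, then $[\GL_2(\Zhat):\rho_E(\Gal_\QQ)]\in\calI$.
\end{thm}

\begin{thm}[Zywina]\label{T:sharp}
An integer $n$ equals $[\GL_2(\Zhat):\rho_E(\Gal_\QQ)]$ for curves $E/\QQ$ with infinitely many distinct $j$-invariants if and only if $n\in\calI$.
\end{thm}

Call an open subgroup $G\subseteq\GL_2(\Zhat)$ \defi{admissible} if it contains the scalars, has full determinant, and its modular curve $X_G$ has infinitely many rational points. Let $G'$ be its closed commutator subgroup and put $i(G):=[\SL_2(\Zhat):G']$. A short argument reduces Theorem~\ref{T:main} to the next statement, which is where the work lies.

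\begin{thm}\label{T:group}
If $G$ is admissible, then $i(G)\in\calI$.
\end{thm}

\subsection{Earlier work}
In \cite{Zyw15}, the set $\calI$ is found with \texttt{Magma}. The $284$ classes of congruence subgroups of genus at most $1$ from \cite{CP03} lead to $1136$ groups, whose commutator subgroups are computed, and $63$ Jacobians are identified by counting points. The later treatments that we know of \cite{Zyw22,Zyw24,DHNS26} prove more, and also rest on machine enumeration. So do the classifications for prime power level \cite{RZB15,SZ17} and for pairs of primes \cite{DGJ22}. We use none of these results.

Our proof still has cases, but it never lists the subgroups of $2$-power level, which are the most numerous. Besides standard theory and the theorems of Serre, Faltings and Mazur, we quote classical genus formulas, Ligozat's results at level $11$, and a few ranks from Cremona's printed tables (Lemma~\ref{L:rank}).

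Several ideas are borrowed. The passage to commutator subgroups and the finiteness argument in \S\ref{S:reduction} are Zywina's. So are the uses of the Hasse principle, CM points and Tate curves in \S\S\ref{S:examples}--\ref{S:proofs}. We include proofs of all of these. The count of supersingular points is Ogg's \cite{Ogg74}; see \cite{Poo07} for general level structures. Its use as a test for a cover to be modular is the easy half of a theorem of Ihara \cite{Iha75}. Bounding abelian covers by roots of unity is in the spirit of Katz and Lang \cite{KL81}. The special groups that we meet were studied in \cite{DD12,Elk06,BJ16,JM22}.

\subsection{Overview}
In \S\ref{S:curves} we collect facts on modular curves, and in \S\ref{S:reduction} we reduce to admissible groups. We treat odd prime power level in \S\ref{S:odd} and level a power of $2$ in \S\ref{S:two}. The primes are combined in \S\ref{S:composite}, which proves Theorem~\ref{T:group}. In \S\ref{S:examples} we give a group for each element of $\calI$, and in \S\ref{S:proofs} we finish the proofs.

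\subsection{Notation}
We write $G(N)$ for the image of $G$ modulo $N$. We write $G_m$ for its image in $\GL_2(\ZZ_m)=\prod_{\ell\mid m}\GL_2(\ZZ_\ell)$, and $G_{<\ell}$ for its image in $\prod_{p<\ell}\GL_2(\ZZ_p)$. A subgroup of one of these quotients also stands for its inverse image in $\GL_2(\Zhat)$, but $G_m'$ is always formed in $\GL_2(\ZZ_m)$. Put
\[
H:=G\cap\SL_2(\Zhat),\qquad i_\ell:=[\SL_2(\ZZ_\ell):G_\ell'].
\]

The entries of a matrix are $\mat abcd$. Put $U(x)=\mat1x01$, $L(x)=\mat10x1$ and $\tau=\diag(1,-1)$. The group $B(N)$ is defined by $N\mid c$. The groups $N^+(\ell^k)$ and $N^-(\ell^k)$ are the normalizers of split and non-split Cartan subgroups.

Let $\delta$ be the sign character of $\GL_2(\FF_2)\cong S_3$. Let $\psi_d$ be the quadratic character of $\QQ(\sqrt d)$ composed with $\det$, and put $D_d:=\ker(\delta\psi_d)$. For odd $\ell$, let $\chi_\ell$ be the Legendre symbol of $\det$ modulo $\ell$.

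\section{Modular curves}\label{S:curves}

\subsection{Basic facts}
Let $G$ be an open subgroup of level $N$ that contains the scalars and has full determinant. The curve $X_G$ is smooth and proper over $\ZZ[1/N]$, see \cite{DR73}. Its function field consists of the $G$-invariant modular functions with cyclotomic $q$-expansions, where $\SL_2(\ZZ)$ acts by substitution and $\diag(1,d)$ acts on coefficients. (Since $G$ contains the scalars, it is conjugate to its transpose, so the usual choices of convention do not matter.)

For non-CM $E/\QQ$, the image of $\rho_E$ is conjugate into $G$ exactly when $j_E$ lifts to $X_G(\QQ)$. The cusps are defined over $\QQ(\zeta_N)$, and one of them is rational if $G$ contains all diagonal matrices. Conjugating by an element of $\GL_2(\QQ_\ell)$ that keeps $G$ inside $\GL_2(\Zhat)$ changes neither $X_G$ nor $i(G)$. The curve $X_{D_d}$ is $dy^2=j-1728$.

The \defi{type} of $G$ is $t(G)=(\mu;\nu_2,\nu_3,\nu_\infty)$. Here $\mu$ is the index of $G$, and the other entries count the elliptic points of order $2$, those of order $3$, and the cusps. The genus $g$ satisfies
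\begin{equation}\label{E:genus}
12(g-1)=\mu-3\nu_2-4\nu_3-6\nu_\infty.
\end{equation}
The $\nu$'s count fixed points and $U(1)$-orbits on cosets. Hence, \emph{for groups of coprime levels, the type of the intersection is the entrywise product of the types}. We will often use
\[
\begin{array}{lll}
t(D_d)=(2;0,2,1),&t(B(2))=(3;1,0,2),&t(N^-(4))=(4;2,1,1),\\
t(N^-(4)\cap D_d)=(8;0,2,2),&t(N^-(8))=(16;4,1,2),&t(B(3))=(4;0,1,2).
\end{array}
\]
The types of Borel and Cartan groups are classical; see \cite{Bar10} for the non-split case.

Now let $G$ be admissible. Every group containing $G$ is admissible, and $g\le1$ by Faltings' theorem. The group $G$ contains a complex conjugation. This is an involution of determinant $-1$ that fixes a primitive vector, and at an odd prime it is conjugate to $\tau$. Also $X_G$ has a real cusp. Indeed, $j$ has odd ramification indices over $\mathbb R-\{1728\}$, so a real branch can be followed to $j=\infty$.

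\subsection{Ranks}
If $X_G$ has genus $1$, the conductor of its Jacobian divides $N^2$; see \cite[Appendix~A]{RSZB22}. Suppose that $G=B(p)\cap G^*$, where $G^*$ has level $N^*$ prime to $p$. Then $X_G$ modulo $p$ consists of two copies of $X_{G^*}$ crossing at the supersingular points \cite[VI.6.9]{DR73}, so the conductor divides $p{N^*}^2$. We combine these bounds with the following entries of \cite{Cre97}.

\begin{lemma}\label{L:rank}
Let $A/\QQ$ be an elliptic curve of conductor $M$.
\begin{enumerate}
\item The rank is $0$ if $M$ divides one of $14$, $21$, $45$, $49$, $64$, $75$, $80$, $81$, $100$, $144$, or if $M\mid324$ and $j_A=0$.
\item Suppose that the rank is positive. If $M$ is a power of $2$, then either $|A(\FF_3)|=6$ and $|A(\FF_9)|=12$ (classes \textup{128a, 256a}), or $|A(\FF_{25})|=20$ (class \textup{256b}). If $M$ is a power of $3$, then $|A(\FF_{49})|=48$ (class \textup{243a}). If $M\mid162$, then $A$ has non-split multiplicative reduction at $2$ (class \textup{162a}).
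\item The curves $\pm y^2=x(x^2+6x+13)$ have rank $0$. If $M\mid100$ and $A(\QQ)[2]\ne0$ (classes \textup{20a, 100a}), then the twists of $A$ by $\pm1$ and $\pm5$ have rank $0$.
\end{enumerate}
\end{lemma}

In particular, an admissible group of level dividing $7$, $8$ or $9$ has genus $0$.

\subsection{Supersingular points}
For $p\nmid N$, let $s_p$ be the number of supersingular points of $X_G$ modulo $p$.

\begin{lemma}\label{L:Ogg}
\begin{enumerate}
\item All supersingular points are defined over $\FF_{p^2}$, and
\[
s_p\ge(p-1)\mu/12,\qquad s_2=(\mu+3\nu_2+8\nu_3)/12,\qquad s_3=(\mu+3\nu_2+2\nu_3)/6.
\]
\item Let $G\subseteq\GL_2(\ZZ_2)$ and let $p$ be odd. Let $Y\to X_G$ be the geometric cover attached to a group $H_1$ with $\pm G'\subseteq H_1\subseteq H$. Then the formulas in (a) hold for $Y$, and
\[
s_p(Y)\le|X_G(\FF_{p^2})|+2p\,(g(Y)-g(X_G)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
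A supersingular curve $E$ has a model over $\FF_{p^2}$ whose Frobenius is the scalar $-p$. This scalar lies in $G$, so it fixes each point above $j_E$. These points are the orbits of $\Aut(E)/\{\pm1\}$ on $\mu$ cosets. The mass formula $\sum_E2/|\Aut E|=(p-1)/12$ gives the inequality. For $p=2$ or $3$ there is a single $E$, with $\Aut(E)/\{\pm1\}\cong A_4$ or $S_3$, and Burnside's lemma gives the equalities.

For (b), apply the same argument to $\ZZ_2^\times H_1$. Its determinant contains $p^2$, so it gives a model of $Y\to X_G$ over $\FF_{p^2}$. The Frobenius eigenvalues of $Y$ are those of $X_G$ together with $2(g(Y)-g(X_G))$ others of absolute value $p$.
\end{proof}

A curve of genus at most $1$ has at most $(p+1)^2$ points over $\FF_{p^2}$. So the admissible groups of level prime to $p$ have bounded index. For $p=2$ we obtain:
\begin{equation}\label{E:108}
\text{an admissible group of odd level has $\mu\le108$, and $\mu\le60$ if $g=0$.}
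\end{equation}

\section{Reduction to admissible groups}\label{S:reduction}

Let $G\subseteq\GL_2(\Zhat)$ be open. By Goursat's lemma, the image of $G'$ in $G_{<\ell}'\times G_\ell'$ is the fibre product over a common quotient $Q_\ell$. With $e_\ell:=|Q_\ell|$, we have
\begin{equation}\label{E:product}
i(G)={\prod}_\ell\, i_\ell e_\ell.
\end{equation}
Let $\ell\ge5$. The order of $G_{<\ell}$ is prime to $\ell$, and hence so is $e_\ell$. Thus $e_\ell=1$ if $G_\ell'$ is generated by pro-$\ell$ subgroups. If $G(\ell)=\GL_2(\FF_\ell)$, then $G_\ell'=\SL_2(\ZZ_\ell)$ by \cite[IV.3.4]{Ser68}, so $i_\ell=e_\ell=1$.

\begin{prop}\label{P:reduction}
Let $m$ be the product of the primes up to $\max\{c,3\}$. There is a finite set $J$ such that, for every $E$ as in Theorem~\ref{T:main}, the group $G_E:=(\Zhat^\times\rho_E(\Gal_\QQ))_m$ is admissible and $[\GL_2(\Zhat):\rho_E(\Gal_\QQ)]=i(G_E)$.
\end{prop}
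\begin{proof}
The surjectivity hypothesis forces $E$ to be non-CM. The determinant of $\rho_E$ is the cyclotomic character. It is therefore surjective, and $\rho_E(\Gal_\QQ)\cap\SL_2(\Zhat)=\rho_E(\Gal_\QQ)'$ by the Kronecker--Weber theorem. Scalars do not affect commutators, so the index is $i(\Zhat^\times\rho_E(\Gal_\QQ))$. This equals $i(G_E)$ by (\ref{E:product}).

The admissible subgroups of $\GL_2(\ZZ_m)$ have bounded index, so there are finitely many. Each has an open Frattini subgroup \cite[\S10.6]{Ser97}, and hence finitely many maximal open subgroups. Consider those maximal subgroups that contain the scalars and have full determinant but are not admissible. Let $J$ be the finite set of $j$-invariants of the rational points on their modular curves. If $G_E$ is not admissible, take a minimal admissible group containing it. Then $G_E$ lies in one of its maximal subgroups, and $j_E\in J$.
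\end{proof}

\section{Odd prime power level}\label{S:odd}

In this section $\ell$ is odd and $G\subsetneq\GL_2(\ZZ_\ell)$ is admissible. After conjugating, $\tau\in G$. If $G(\ell)$ is reducible, we may suppose that $G\subseteq B(\ell)$. Conjugating by a power of $\diag(\ell,1)$, we may then also suppose that some element of $G$ has $\ell\nmid b$. \emph{We make these normalizations at every odd prime from here through \S\ref{S:composite}.}

The groups that we find are listed in Table~\ref{Tab}, except for the subgroups of $B(3)$. The last five columns come from (\ref{E:genus}) and are used in \S\ref{S:composite}.

\begin{table}[ht]
\[
\begin{array}{l|l|r|ccccc}
G&t(G)&i_\ell&D_d&B(2)&N^-(4)&B(3)&N^-(3)\\ \hline
N^-(3)&(3;3,0,1)&6&1&0&0\\
N^+(3)&(6;2,0,2)&12&1&0&1\\
M_1&(9;5,0,1)&18&2&1&1\\
M_2&(18;2,0,4)&36&2&1&4\\
M_3&(18;6,0,2)&36&3&2&3\\
M_4&(27;7,0,3)&54&4&3&5\\
M_5&(27;3,3,3)&27&2&4&6\\ \hline
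S(5)&(5;1,2,1)&5&0&1^*&1&1^*&1\\
B(5)&(6;2,0,2)&24&1&0&1^*&1^*&0\\
N^-(5)&(10;2,1,2)&20&1&1^*&2&2&1\\
N^+(5)&(15;3,0,3)&30&2&1^*&3&3&1\\
V(5)&(30;2,0,6)&60&3&2&7&5&4\\
B(25)&(30;2,0,6)&600&3&2&7&5&4\\
B(7)&(8;0,2,2)&48&0&1^*&2&1^*&2\\
N^-(7)&(21;5,0,3)&42&3&2&4&5&1\\
N^+(7)&(28;4,1,4)&56&3&3&6&6&3\\
N^-(11)&(55;7,1,5)&110&7&8&13&14&7\\
B(13)&(14;2,2,2)&168&1&2&3&3&2
\end{array}
\]
\caption{The last five columns give the genus of the product of the two types. A star means that the Jacobian has rank $0$ by Lemma~\ref{L:rank}(a).}\label{Tab}
\end{table}

\subsection{Irreducible image}
Let $S(5)$ and $V(5)$ be the inverse images of the subgroups $S_4$ and $\langle(12),(34)\rangle$ of $\PGL_2(\FF_5)\cong S_5$.

\begin{prop}\label{P:irred}
If $G(\ell)$ is irreducible, then $G$ is one of $N^\pm(3)$, $S(5)$, $N^\pm(5)$, $V(5)$, $N^\pm(7)$, $N^-(11)$, or a group $M_k$ of level $9$, with invariants as in Table~\ref{Tab}. Modulo $3$, the groups $M_1$ and $M_4$ reduce to $N^-(3)$, the groups $M_2$ and $M_3$ to $N^+(3)$, and $M_5$ to $\GL_2(\FF_3)$.
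\end{prop}
\begin{proof}
We first find $G(\ell)$. For $\ell=3$, its image in $\PGL_2(\FF_3)\cong S_4$ contains a transposition, so $G(3)$ is $\GL_2(\FF_3)$ or $N^\pm(3)$. For $\ell=5$, its image in $S_5$ contains a double transposition and is not in $A_5$. This gives the four groups listed.

For $\ell\ge7$, Dickson's classification shows that $G(\ell)$ lies in $N^\pm(\ell)$, or has projective image $S_4$ with $\ell\equiv\pm3\pmod 8$. So $\ell\le13$ by (\ref{E:108}). The three curves of level $13$ have genus $3$, and $N^+(11)$ has genus $2$. The $S_4$-curve of level $11$ is an elliptic curve of rank $0$ \cite{Lig77}. Proper subgroups of $N^-(11)$ violate (\ref{E:108}). At level $7$ the genus is $0$, so $\mu\le60$ and $G(7)$ has index at most $2$ in $N^\pm(7)$. Index $2$ would give a twist of the curve of a Cartan subgroup, which has genus $1$.

Let $P$ be the group of elements of $H$ congruent to $I$ modulo $\ell$. Let $W_1\subseteq W_2\subseteq\cdots\subseteq\s_2(\FF_\ell)$ be its successive congruence quotients. In every case the projective image of $G(\ell)$ contains a Klein four-group. This splits $\s_2(\FF_\ell)$ into three non-nilpotent lines with distinct non-trivial characters. There are no invariants, so $P\subseteq G'$. Hence $i_\ell=\mu\cdot[G(\ell)\cap\SL_2(\FF_\ell):G(\ell)']$. This is $2\mu$ if the projective image is dihedral and $\mu$ if it is $S_4$.

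If $W_1=\s_2(\FF_\ell)$, the level is $\ell$. Otherwise the cosets of $G(\ell^2)$ in $G(\ell)$ form an affine space under $F=\s_2(\FF_\ell)/W_1$. Above an elliptic point with stabilizer $w$ of order prime to $\ell$, there are $|F^w|$ elliptic points. A cusp has width $\ell^2$ unless the corresponding nilpotent matrix lies in $W_1$. These two rules give the types below.

For $\ell\ge5$, the bound (\ref{E:108}) leaves only $G(5)=N^\pm(5)$ with $W_1$ a plane. The types are $(50;2,5,2)$ and $(75;7,0,7)$, both of genus $2$.

For $\ell=3$, the group $G(9)$ has genus $0$, and so has index at most $60$. If $W_1$ is a plane, we get $M_1$, $M_2$ or $M_3$, and $W_2\supseteq W_1+[W_1,W_1]=\s_2(\FF_3)$. If $W_1$ is a line and $G(3)=N^+(3)$, the type is $(54;2,0,6)$ or $(54;6,0,6)$, of positive genus. The remaining cases are $M_4$ and $M_5$; for the latter, $\nu_3$ is determined by $g=0$. There $F$ is irreducible of dimension at least $2$, so $W_2=\s_2(\FF_3)$ by (\ref{E:108}).
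\end{proof}

\subsection{Reducible image}
\begin{lemma}\label{L:Borel}
Let $p$ be any prime and $k\geq 1$. Let $K\subseteq B(p^k)\subseteq\GL_2(\ZZ_p)$ be a closed subgroup containing $\tau$, $U(1)$ and $L(p^k)$. Then $[\SL_2(\ZZ_p):K']$ is $p^{2k-2}(p^2-1)$ for odd $p$, and $3\cdot4^k$ for $p=2$.
\end{lemma}
\begin{proof}
We claim that $K'$ is defined in $\SL_2(\ZZ_p)$ by $a\equiv1\pmod{p^k}$, $b\in2\ZZ_p$ and $c\in2p^k\ZZ_p$. These conditions express the vanishing of characters of $B(p^k)$, so they hold on $K'$. Conversely, commutators with $\tau$ give $U(2)$ and $L(2p^k)$. For $z\in p^k\ZZ_p$, the commutator $[U(1),L(z)]$ has $a=1+z+z^2$, which takes every value in $1+p^k\ZZ_p$. Now use $\mat abcd=L(c/a)\diag(a,a^{-1})U(b/a)$.
\end{proof}

Let $P_0$ be the Sylow pro-$\ell$ subgroup of $B(\ell)\cap\SL_2(\ZZ_\ell)$, and now put $P=G\cap P_0$. The map $(b,c/\ell)$ identifies the Frattini quotient of $P_0$ with $\FF_\ell^2$.

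\begin{prop}\label{P:red5}
Let $\ell\ge5$ and $G\subseteq B(\ell)$. Then $G$ is $B(5)$ or $B(25)$, or else $\ell\in\{7,13\}$ and $G'=B(\ell)'$. In each case $G'$ is a pro-$\ell$ group.
\end{prop}
\begin{proof}
The set $X_0(\ell)(\QQ)$ is infinite only for $\ell=5,7,13$. The image of $a/d\colon G\to\FF_\ell^\times$ contains $-1$ and a non-square, so it has index $1$ or $3$, and index $1$ if $\ell=5$. If $P=P_0$, apply Lemma~\ref{L:Borel}. Otherwise (\ref{E:108}) shows that $\ell\le7$, that $a/d$ is onto, and that $[P_0:P]=\ell$. The diagonal matrices then stabilize only the two axes of $\FF_\ell^2$, so $G=B(\ell^2)$. Finally, $X_0(49)(\QQ)$ is finite.
\end{proof}

For $k\ge1$ and $s\in\{0,\pm1\}$, let $B_k^s$ be the subgroup of $B(3^k)$ defined by $c/(3^ka)\equiv sb/d\pmod3$. Thus $B_k^0=B(3^{k+1})$.

\begin{prop}\label{P:red3}
The group $B_k^s$ has $i_3=8\cdot9^k$. If $G\subseteq B(3)$ is admissible, one of the following holds.
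\begin{enumerate}
\item $G=B(3)$ and $i_3=8$.
\item $G$ is $B(9)$ or $B_1^{-1}$, of type $(12;0,0,4)$ or $(12;0,3,2)$ respectively, and $i_3=72$.
\item $\mu=36$ and $i_3\in\{72,648\}$. The products of $t(G)$ with $t(D_d)$ and with $t(B(2))$ have genus at least $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Each group in question is generated by the scalars, $\tau$ and its subgroup $P$. By coprime action, $P$ is the product of $[P,\tau]$ and its diagonal subgroup, and the commutator subgroup is $[P,\tau]=[[P,\tau],\tau]$.

For $B_k^s$, the function $a-s3^kb^2/2$ modulo $3^{k+1}$ is a $\tau$-invariant character of $P$ of order $3^k$. On the other hand, put $z=3^{k+1}$. The commutator subgroup contains $U(3)$, $L(z)$, and the conjugate $\mat{1+z}{-z}{z}{1-z}$ of $L(z)$ by $U(1)L(s3^k)$. So it contains $\diag(1+z,(1+z)^{-1})$. It therefore has index exactly $3^k$ in $P$, and $i_3=8\cdot9^k$.

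Now choose a chain $B(3)=G^0\supset G^1\supset\dots\supset G^r=G$ with steps of index $3$. Geometrically, each step is a cyclic cover. We have $r\le3$ by (\ref{E:108}). If $r=3$, then $g=1$ and $s_7\ge54$, contrary to Lemma~\ref{L:rank}(b). So $r\le2$.

If $r\geq 1$, then $G^1=B_1^s$ for some $s$. The stabilizers of the cusps and of the elliptic point of $X_0(3)$ are generated by $U(1)$, $L(3)$ and $\mat1{-1}3{-2}$. This gives the types in (b). It also shows that $B_1^1$ has genus $1$, which is impossible at level $9$.

Let $r=2$. If $g=0$, then $s_2=3+2\nu_3/3\le5$, so the type is $(36;0,0,8)$ or $(36;0,3,6)$. If $g=1$, the two products in (c) are covers of $X_G$ ramified at the cusps. In both cases the assertion about genera follows.

If $\tau$ acts trivially on $(G^1\cap P_0)/P$, then $G'=(G^1)'$ and $i_3=72$. Suppose that it acts by $-1$, so that $G$ contains all diagonal matrices. If $G^1=B(9)$, then $P$ is cut out by a linear form in $b$ and $c/9$. Hence $G=B_2^s$ and $i_3=648$.

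It remains to exclude $G^1=B_1^{-1}$ in this case. Its function field is $\QQ(u)$, where $u=(\eta(z)/\eta(3z))^4$. The cusps are $u=0,\infty$, and the elliptic points are given by $u^3=-27$. The cubic cover $X_G$ has quadratic resolvent $\QQ(\sqrt{-3})$, so it has the form $v^3=f(u)$. If there are two branch points, then $g=0$ and $\nu_3\ge3$. The supersingular points and a rational cusp then give six points over $\FF_4$, which is impossible.

So there are three branch points, and we may take $f$ to be a constant times one of
\[
u(u+3),\qquad u^3+27,\qquad u^2-3u+9,\qquad u(u^2-3u+9).
\]
The expansions of $v$ are cyclotomic, and $u(-1/(3z))=9/u(z)$. So the leading coefficients of both $f(u)$ and $f(9/u)$ at $u=\infty$ are rational cubes. This leaves $v^3=u(u+3)$ and $v^3=u^3+27$. These curves are isogenous to $x^3+y^3=3$ and $x^3+y^3=1$, which have rank $0$.
\end{proof}

\section{Level a power of $2$}\label{S:two}

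In this section $G\subseteq\GL_2(\ZZ_2)$ is admissible. Either $3$ divides $|G(2)|$, or $G$ is conjugate into $B(2)$.

\subsection{Groups with an element of order $3$}
\begin{prop}\label{P:order3}
If $3$ divides $|G(2)|$, one of the following holds, with $d\in\{\pm1,\pm2\}$.
\begin{enumerate}
\item $G$ is $\GL_2(\ZZ_2)$ or $D_d$. We have $i_2=12$ for $D_1$, $i_2=4$ for $D_{-1}$, and $i_2=2$ otherwise. If $i_2=2$, then $G'$ has a unique character of order $2$, and its value on commutators is the alternating pairing $\delta\wedge\psi_{-1}$.
\item $G$ is $N^-(4)$ or $N^-(8)$, and $i_2=8$ or $32$ respectively.
\item $G\subseteq N^-(4)\cap D_d$, and $i_2$ divides $32$.
\end{enumerate}
The quadratic characters of $\GL_2(\ZZ_2)$ and of $N^-(4)$ are generated by $\delta$, $\psi_{-1}$ and $\psi_2$.
\end{prop}
\begin{proof}
Take $\omega\in G$ of order $3$ and put $O=\ZZ_2[\omega]$ and $C=O^\times$. Then $M_2(\ZZ_2)=O\oplus O\sigma$, where $\sigma$ is conjugation on $O$. The normalizer of $\langle\omega\rangle$ is $\mathcal N=C\cup C\sigma$. Put $K_n=I+2^nM_2(\ZZ_2)$, so that $N^-(2^n)=\mathcal NK_n$. On the layer $K_n/K_{n+1}=\FF_4\oplus\FF_4\sigma$, the element $\omega$ fixes the first summand and acts irreducibly on the second.

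Let $k\ge1$ be maximal with $G\subseteq\mathcal NK_k$. We have $k\le3$, since $N^-(16)$ has genus $2$. The Frattini argument gives $G=(G\cap\mathcal N)(G\cap K_1)$. Taking commutators with $\omega$, we see that $G$ covers $\FF_4\sigma$ in layer $k$. By squaring, it does so in every later layer. Hence $K_k=(G\cap K_k)(C\cap K_k)$. It follows that $R:=[K_k,\omega]$ lies in $G'$ and that $G=(G\cap\mathcal N)R$.

The commutator of elements with leading terms $\sigma$ and $\omega\sigma$ in layer $k$ has leading term $1$ in layer $2k$. So $R$ contains $K_{2k}\cap\SL_2(\ZZ_2)$. Counting layers gives
\begin{equation}\label{E:R}
[\SL_2(\ZZ_2):R\langle\omega\rangle]\le2^{4k-2}.
\end{equation}

Let $k=1$. Recall that $\SL_2(\ZZ_2)/\SL_2(\ZZ_2)'$ is cyclic of order $4$, generated by $U(1)$, and that $-I$ has non-trivial image in it. Since $R=[R,\omega]$, the bound (\ref{E:R}) gives $R\langle\omega\rangle=\SL_2(\ZZ_2)'$. Thus $\mu\le2$. For $G=D_1=CR$ we have $G'=R$. Otherwise $\omega\in G'$, and we can compute in $\GL_2(\ZZ_2)/\SL_2(\ZZ_2)'=\ZZ/4\ZZ\rtimes\ZZ_2^\times$. There the commutator pairing is $\delta\wedge\psi_{-1}$. A quadratic character of $G'$ kills $\omega$, and hence $R$. This proves (a).

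By Hilbert's Theorem 90, the commutator subgroup of $\mathcal NK_k$ is $CK_k\cap\SL_2(\ZZ_2)$. So this group has $i_2=2\mu$, and its abelianization is given by $(\det,\delta)$. Its quotient by $R\langle\omega\rangle$ is pro-$2$. Hence, if $G\ne\mathcal NK_k$, then $G$ lies in some $D_d$. This cannot happen for $k=3$, because $N^-(8)\cap D_d$ has level $8$ and type $(32;0,2,4)$, of genus $1$.

Finally let $k=2$. An element of $CK_2$ that fixes a primitive vector lies in $K_2$, so complex conjugation is not in $CK_2$. Therefore $G'$ contains $z/\bar z$ for all $z\in G\cap C$; in particular $\omega\in G'$. Moreover, some $z\in G\cap C\cap K_1$ has $\det z\equiv\pm3\pmod8$. If $i_2>32$, then $G'=R\langle\omega\rangle$ and (\ref{E:R}) is an equality, which forces $R\cap C\subseteq K_4$. Then $z\equiv\bar z\pmod{16}$, so $\det z$ is a square modulo $16$. This is a contradiction.
\end{proof}

\subsection{Pro-$2$ groups}
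For a subgroup of $B(2)$ we have $\nu_3=0$, so (\ref{E:genus}) reads
\begin{equation}\label{E:genus2}
\nu_\infty+\nu_2/2=2-2g+\mu/6.
\end{equation}

\begin{prop}\label{P:pro2}
If $G\subseteq B(2)$, then $12\mid i_2\mid1536$. If moreover $g=0$, then $i_2\mid48$ when $\mu\le6$, and $i_2\mid192$ when $\mu\le12$ or $\nu_\infty\le3$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:Borel}, $i_2$ is $12$ times a power of $2$, and we may assume $\mu\ge6$. The curve $X=X_G$ is a tower of double covers of $X_0(2)$. Call its cusps and elliptic points \defi{special}. Their degrees over $\QQ$ are powers of $2$, and there are at least two closed cusps.

\emph{Step 1: a bound for abelian covers.} Let $A$ be the character group of $H/{\pm G'}$, and put $\iota=[\pm G':G']$. Then $i_2=\mu\iota|A|$. Each $\chi\in A$ extends to a character of $G$ of finite order. So it comes from a cyclic extension of $\QQ(X)$ that is unramified outside the special points. In an abelian extension, tame inertia of order $e$ at a closed point $P$ forces $\QQ(P)$ to contain the $e$-th roots of unity. Hence the restriction of $\chi$ to inertia at $P$ lies in a cyclic group of order $w_P$. Here $w_P$ is the number of roots of unity in $\QQ(P)$ if $P$ is a cusp, and $w_P=2$ if $P$ is elliptic.

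An abelian cover cannot ramify at just one geometric point. So if there is a rational special point, we choose one and omit it from the following product. With $A_0\subseteq A$ the group of unramified characters, we get
\begin{equation}\label{E:cover}
i_2\le\mu\,|A_0|\,\beta,\qquad\text{where }\ \beta:=\iota\,{\prod}_Pw_P.
\end{equation}
Equality means that every choice of restrictions at the points in the product is realized in $A$.

Call a cusp \defi{small} if it is defined over $\QQ(\zeta_8)$, and \defi{large} otherwise. A small cusp has $w_P\le2^{\deg P}$, with equality only if $\QQ(P)\subseteq\QQ(i)$. A large cusp has degree divisible by $4$, and $w_P=2$ if the degree is $4$. Let $c_0$ and $c_1$ be the numbers of small and large geometric cusps. Let $W$ be the product of $w_P$ over the large closed cusps, and put $n=c_0+\nu_2/2$. Then $n+c_1=2-2g+\mu/6$.

Let $r$ be the number of rational elliptic points. It is even, and there are at most $(\nu_2+r)/2$ closed elliptic points. If $r>0$, then $G$ contains an automorphism $w$ of order $4$ of a curve with $j=1728$, together with a complex conjugation that inverts it. Then $-I=w^2\in G'$, so $\iota=1$. Checking $r=0,2,4$ in turn gives
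\begin{equation}\label{E:beta}
\beta\le2^{n+1}W\qquad\text{if }r\le4.
\end{equation}
Equality requires that all small cusps be defined over $\QQ(i)$, and that either $r=4$ or no special point be rational.

Finally, there are at most $|X(\FF_3)|$ rational special points. Indeed, cusps remain distinct modulo $3$. So do elliptic points, since an involution of $S_3$ has at most one fixed point in each $S_3$-orbit. Small cusps are defined over $\FF_9$, so Lemma~\ref{L:Ogg} gives
\begin{equation}\label{E:F9}
\mu/6+n=s_3+c_0\le|X(\FF_9)|.
\end{equation}

\emph{Step 2: genus $0$.} Here $A_0=1$ and $\mu\le48$, and there are at most four rational special points.

Let $\mu\le24$, so that $c_1\in\{0,4\}$. If $c_1=4$, then $\beta\le2^{\mu/6}$ by (\ref{E:beta}). If $c_1=0$, equality in (\ref{E:beta}) would make the real cusp rational, and would then force $r=4$. This gives five rational special points, so the inequality is strict. In both cases $\beta\le2^{2+\mu/6}$. Thus $i_2\le48$, $192$, $1536$ for $\mu=6$, $12$, $24$.

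Let $\mu=48$. By (\ref{E:F9}) we have $n\le2$, so $n=2$ and $c_1=8$. If $W\le4$, then $\beta\le32$, as required. Otherwise the large cusps form one closed point $P$, with $w_P=16$. Then $c_0\ge1$, so there are at most three other geometric special points. A character of order $2$ unramified at $P$ would give a cover of genus $0$ with $s_3\ge16$, contrary to Lemma~\ref{L:Ogg}(b). Hence $|A|\le16$ and $i_2\le1536$.

\emph{Step 3: genus $1$.} By Lemma~\ref{L:rank}(b), $|X(\FF_9)|=12$ or $|X(\FF_{25})|=20$. Lemma~\ref{L:Ogg}(b), applied to the cover attached to $A_0$, gives $\mu|A_0|\le72$, and hence $\mu|A_0|\le48$. If $\mu\le24$, then $c_1=0$, $n\le4$ and $\nu_2\le4$. So $\beta\le32$ and we are done. Let $\mu=48$. Then $A_0=1$ and $n+c_1=8$, and we must show that $\iota|A|\le32$.

Suppose that $|X(\FF_9)|=12$. By (\ref{E:F9}), $(n,c_1)$ is $(0,8)$ or $(4,4)$. In the first case $W=4$ and $\beta\le8$. In the second case $W=2$ and $c_0\ge1$. Also $r\le4$, since $r=6$ would give $c_0=1$ and seven points over $\FF_3$. So $\beta\le64$. If $\iota|A|=64$, both (\ref{E:cover}) and (\ref{E:beta}) are equalities, and there are two possibilities.
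\begin{itemize}
\item No special point is rational. Then some cusp has field $\QQ(i)$, and $A$ has a character of order $4$ ramified only there. The cover has degree $4$ and genus $4$.
\item We have $r=4$. The characters ramified only at these four points give a cover of degree $8$ and genus $9$.
\end{itemize}
For a cover $Y$ of degree $d$, Lemma~\ref{L:Ogg}(b) says that $8d\le12+6(g(Y)-1)$. This fails in both cases.

Suppose that $|X(\FF_{25})|=20$. No non-trivial $\chi\in A$ is ramified at two or fewer geometric points. Otherwise there would be a double cover of genus at most $2$, and Lemma~\ref{L:Ogg}(b) would give $32\le30$. Let $\Sigma$ be the set of geometric special points that are small cusps or have degree at most $2$. They reduce to distinct non-supersingular points over $\FF_{25}$. Since $s_5\ge16$, we have $k:=|\Sigma|\le4$. Every other special point has degree at least $4$ and $w_P=2$. The total number of geometric special points is $16-\nu_\infty\le14$.

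If $\Sigma$ is a single orbit of four cusps, then $\nu_\infty=8$ and $\nu_2=0$, so $|A|\le8\cdot2$. Otherwise $\Sigma$ has a Galois-stable subset of $\min\{k,2\}$ points, and $\chi$ is determined by its ramification outside this subset. Hence $|A|\le2^{\max\{k-2,0\}+\lfloor(14-k)/4\rfloor}\le16$.

\emph{Step 4: genus $0$ and $\nu_\infty\le3$.} By Step 2, only $\mu=24$ remains. The function $h=(\eta(2z)/\eta(z))^{24}=q+\cdots$ is a coordinate on $X_0(2)$, with cusps at $0,\infty$ and elliptic point at $-1/64$. A modular cover of $X_0(2)$ of genus $0$ with only two cusps has the form $x^{\mu/3}=\kappa h$, with $\kappa\in\QQ^\times$.

Let $\nu_\infty=2$, so that $x^8=\kappa h$. The $q$-expansion of $x$ shows that $\kappa^{1/8}$ is cyclotomic. Since $64^{1/8}$ is not, each elliptic point has degree at least $4$. Hence $\beta\le16$. The double cover ramified at the two cusps has type $(48;16,0,2)$ and would have $s_3=16>10$, so it does not come from $A$. Thus (\ref{E:cover}) is strict, and $i_2\le24\cdot8$.

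Let $\nu_\infty=3$, so that $\nu_2=6$. Then $X$ is a double cover of a curve of type $(12;4,0,2)$, branched at one cusp and one elliptic point. After scaling, that curve is $x^4=-64h$, and $X$ is $y^2=\lambda x^k(x-1)$ with $k\in\{0,1\}$. Modulo $3$, the points above $x=-1$ and $x=i$ are supersingular, so they are defined over $\FF_9$. But $x^k(x-1)$ is a square in $\FF_9$ at $x=-1$ and a non-square at $x=i$. So this case does not occur.
\end{proof}

\section{Composite level}\label{S:composite}

We now prove Theorem~\ref{T:group}. Let $G$ be admissible. Each $G_\ell$ is admissible, and so is any product of them. In particular, any product of their types has genus at most $1$. We call $G_\ell$ \defi{full} if it is $\GL_2(\ZZ_\ell)$.

If $G_2$ is not full, it lies in $D_d$, $B(2)$ or $N^-(4)$. If $\delta$ is trivial on $H$, then $X_G$ geometrically covers $X_{D_1}$, so the column $D_d$ of Table~\ref{Tab} applies even when $G_2$ is full.

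Suppose that $G_2\subseteq B(2)$. By (\ref{E:genus2}), the product of $t(G_2)$ with a type below has genus at most $1$ only if $G_2$ has genus $0$ and satisfies the condition shown:
\begin{equation}\label{E:conditions}
\begin{array}{c|c|c|c|c}
(4;0,1,2)&(6;2,0,2)&(12;0,0,4)&(12;0,3,2)&(3;3,0,1)\\ \hline
\mu\le12&\mu\le6&\mu\le6&\text{never}&\nu_\infty\le3
\end{array}
\end{equation}

\subsection{Common quotients}
For odd $\ell$, call $G_\ell$ \defi{dihedral} if $G(\ell)$ is $N^\pm(\ell)$ or $V(5)$. The quadratic characters of the projective image of $G(\ell)$ are then generated by $\chi_\ell$ and a character $\varepsilon_\ell$ whose kernel lies in a Cartan subgroup. The group $G(\ell)'$ is cyclic of even order. Its character of order $2$ takes the value $\chi_\ell\wedge\varepsilon_\ell$ on commutators.

\begin{lemma}\label{L:common}
\begin{enumerate}
\item Let $\phi\colon G\to S_3$ be surjective. If $\phi|_{G'}$ factors through $G_m'$, then $\phi$ factors through $G_m$.
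\item If $G_\ell$ is dihedral and $e_\ell$ is even, then $\chi_\ell$ and $\varepsilon_\ell$ factor through $G_{<\ell}$.
\item Suppose that $G\to\GL_2(\FF_2)$ is surjective and factors through $G_m$, with $m$ odd. Then $G$ lies in a subgroup $F$ of index $6$ in $\GL_2(\ZZ_2)\times G_m$, and $t(F)\le(6;2,3,3)\cdot t(G_m)$ entrywise. Equality holds in the last entry only if $G_m\to S_3$ kills the stabilizer of every cusp.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), if $x\in G$ has trivial image in $G_m$, then $\phi([x,y])=1$ for all $y$. So $\phi(x)$ is central, and hence trivial. In the same way, (b) follows from the non-degeneracy of $\chi_\ell\wedge\varepsilon_\ell$.

In (c), let $F$ be the fibre product over $S_3$. Its cosets are the elements of $S_3$, and a pair with images $(x,y)$ acts by $z\mapsto xzy^{-1}$. At an elliptic point of $X_{G_m}$ of order $2$ or $3$, the element $x$ has that order, so there are at most $2$ or $3$ fixed points. At a cusp, $x$ is a transposition and $y$ has odd order. There are three orbits if $y=1$, and one otherwise.
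\end{proof}

The same count shows that $t(F)=(6;0,3,1)$ for $G_m=\GL_2(\ZZ_3)$, and $t(F)=(30;0,6,3)$ for $G_m=S(5)$.

\begin{lemma}\label{L:e3}
\begin{enumerate}
\item If $3\mid e_3$, then Lemma~\ref{L:common}(c) applies with $m=3$.
\item If $G(3)=\GL_2(\FF_3)$, then $e_3\in\{1,3,12,24\}$. If $G_3\subseteq B(3)$, then $e_3\in\{1,3\}$. In both cases, $e_3>1$ implies that $\delta=\chi_3$ on $G$.
\item If $G_3$ is dihedral, then $e_3$ divides $3|G(3)'|$. It is odd if $G_2$ is full or $N^-(4)$, and $\delta|_H\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G_2'$ has a normal pro-$2$ subgroup with quotient $G(2)'$, of order $1$ or $3$. So (a) follows from Lemma~\ref{L:common}(a), and $9\nmid e_3$.

If $G(3)=\GL_2(\FF_3)$, then $Q_3$ is a quotient of $\SL_2(\FF_3)$, because this group acts irreducibly on $\s_2(\FF_3)$. If $G_3\subseteq B(3)$, then $G_3'$ is pro-$3$. In both cases $\chi_3$ is the only character of $G_3$ of order $2$ that kills the scalars. This gives (b).

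The first claim in (c) is now clear. If $e_3$ is even, then $\chi_3$ factors through $G_2$. It is not a function of the $2$-adic determinant. So $\chi_3=\delta\psi_d$ by Proposition~\ref{P:order3}, and $\delta|_H=1$.
\end{proof}

\subsection{The primes $2$ and $3$}
Suppose that $G_\ell$ is full for all $\ell\ge5$. Then $i(G)=i_2i_3e_3$.

\emph{Case 1: $G(3)=\GL_2(\FF_3)$.} Let $G_3$ be full. If $e_3=1$, then $i(G)=i_2$, which is in $\calI$ by \S\ref{S:two}. Otherwise $G(2)\cong S_3$, so $i_2\mid32$ and $6\mid i(G)\mid768$. If $G_3=M_5$, the table shows that $G_2$ is full and $\delta|_H\ne1$. So $i(G)=54$.

\emph{Case 2: $G_3\subseteq B(3)$.} The group $N^-(4)\cap B(3)$ has genus $1$ and conductor dividing $48$, so $G_2\not\subseteq N^-(4)$. We follow the three cases of Proposition~\ref{P:red3}.

In case (a), $i_3=8$. If $G_2\subseteq B(2)$, then $e_3=1$, and $12\mid i_2\mid192$ by (\ref{E:conditions}). Otherwise $i_2e_3\in\{2,4,6,12\}$. All the resulting values lie in $\calI$. In case (c), $G_2$ is full and $\delta|_H\ne1$, so $i(G)$ is $144$ or $1296$.

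In case (b), we claim that $e_3=1$. Otherwise $t(F)$ is at most $(72;0,0,12)$ or $(72;0,9,6)$. Both types have genus $1$, so equality holds. Then $G_3\to S_3$ kills all conjugates of $U(9)$, so $F$ has level dividing $18$. Geometrically, $X_F$ is a tower of two cyclic cubic covers over the genus $0$ curve of $D_1\cap B(3)$. Its Jacobian therefore has $j=0$, and it has rank $0$ by Lemma~\ref{L:rank}(a). This proves the claim.

It remains to show that $i_2\in\{2,4,12\}$, which gives $i(G)\in\{144,288,864\}$. By (\ref{E:conditions}), we need only treat $G_3=B(9)$ with $G_2$ of index $2$ in $B(2)$. The product then has genus $1$. Put $t=\diag(5,1)$. If $t\in G_2$, then $G_2$ has level dividing $4$. Since $B(9)$ is conjugate to a group of level $3$, the conductor divides $144$, which is impossible. So $B(2)=G_2\langle t\rangle$. The commutators of $t$ with $U(1)$ and $L(2)$ are squares in $B(2)'$. Thus $t$ is central modulo the Frattini subgroup of $B(2)'$. It follows that $G_2'=B(2)'$ and $i_2=12$.

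\emph{Case 3: $G_3$ is one of $M_1,\dots,M_4$.} The curves of $M_1$ and $M_2$ have $s_2=2$. The two supersingular points are orbits of $A_4$ of different sizes ($3+6$ and $6+12$), so both are defined over $\FF_2$. Hence the Jacobians for $B(2)\cap M_1$ and $B(2)\cap M_2$ have split multiplicative reduction at $2$. They have rank $0$ by Lemma~\ref{L:rank}(b).

The group $N^-(8)\cap M_1$ has genus $7$. So the table shows that $\delta|_H\ne1$, and that $G_2$ is full or $(G_2,G_3)=(N^-(4),M_1)$. Each product $(6;2,3,3)\cdot t(M_k)$ makes the right side of (\ref{E:genus}) positive. Hence $e_3=1$ by Lemma~\ref{L:e3}, and $i(G)\in\{36,72,108,144\}$.

\emph{Case 4: $G_3=N^\pm(3)$.} Here $i(G)=6i_2f$ with $f\mid12$, and $3\mid f$ only if $3\mid e_3$. Every multiple of $12$ that divides $1152$ lies in $\calI$. So we are done if $i_2\mid16$. We are also done if $i_2\in\{12,24,48\}$, since then $G(2)\not\cong S_3$ and $f\mid4$.

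Let $i_2=32$. The product of $(8;0,2,2)$ and $(3;3,0,1)$ has genus $2$, so $G_2=N^-(8)$. Then $G_2\times G_3$ has genus $1$ and has elliptic points of order $2$. The cover in Lemma~\ref{L:common}(c) would ramify at them, so $f\mid4$.

In the remaining case $G_2\subseteq B(2)$ has $\mu\ge12$. By (\ref{E:conditions}) and Proposition~\ref{P:pro2}, $G_3=N^-(3)$ and $i_2\mid192$. It suffices to show that $e_3=1$. If not, $e_3$ is even, so $\chi_3$ and $\varepsilon_3$ agree on $G$ with characters $\alpha$ and $\gamma$ of $G_2$. The group $K=\ker\alpha$ has full determinant and $\mu\ge24$, and $X_G$ geometrically covers the curve $Y$ of $K\times N^-(3)$. By (\ref{E:conditions}) and (\ref{E:genus2}), $X_K$ has at least six elliptic points. Above each lie three elliptic points of $Y$, and $\varepsilon_3$ takes both values on their stabilizers. So the double cover of $Y$ defined by $\gamma\varepsilon_3$ has at least six branch points. It has genus at least $2$ and is covered by $X_G$, a contradiction.

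\subsection{A prime $\ell\ge5$}\label{SS:large}
Now suppose that $G_\ell$ is not full for some $\ell\ge5$. This prime is unique. Indeed, by (\ref{E:108}) the only pairs of rows to check are $B(7)$ with $S(5)$, $B(5)$, $N^-(5)$; $B(13)$ with $S(5)$, $B(5)$; and $N^-(7)$ with $S(5)$. Their genera are $2,3,5$; $4,5$; and $7$. Thus $i(G)=i_2i_3i_\ell e_3e_\ell$. The group $Q_\ell$ is a quotient of $G(\ell)'$ and of $G_6'$, and it is trivial if $G(\ell)$ is reducible.

We claim that $G_3$ is full or equal to $N^-(3)$. The table excludes $B(3)$, and (\ref{E:108}) excludes $M_4$ and $M_5$. Suppose that $G_3$ lies in $N^+(3)$ or $M_1$, both of which are subgroups of $N^-(3)$. By the table and (\ref{E:108}), $G_\ell$ lies in $S(5)$, $B(5)$ or $N^-(5)$; note that $N^+(5)\subseteq S(5)$. The products of these three with $N^+(3)$ have genus $2,1,3$, and those with $M_1$ have genus $3,2,5$. The curve of genus $1$ has conductor dividing $45$. This proves the claim.

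\emph{Case 5: $G_3=N^-(3)$.} Then $G_\ell$ is $S(5)$, $B(5)$, $N^-(5)$, $N^+(5)$ or $N^-(7)$. Let $Y$ be the curve of $G_3\times G_\ell$. It has type $(18;6,0,2)$ for $B(5)$. In the other cases it has genus $1$ and $\nu_2>0$. In all cases, its products with $t(D_d)$, $t(B(2))$, $t(N^-(4))$ and $(6;2,3,3)$ make the right side of (\ref{E:genus}) positive. So $G_2$ is full, $\delta|_H\ne1$ and $e_3=1$.

Suppose that $e_\ell>1$, so that $Y$ has genus $1$. We claim that a non-empty product of $\delta$, $\varepsilon_3$ and (in the dihedral case) $\varepsilon_\ell$ is trivial on $H$.

If $3\mid e_\ell$, then $G$ acts on the quotient of $Q_\ell$ of order $3$ by $\varepsilon_\ell$, or by $\chi_5$ in the case of $S(5)$. It acts on the quotients of order $3$ of $G_2'$ and $G_3'$ by $\delta$ and $\varepsilon_3$. Comparing the actions gives the claim. Otherwise $G_\ell$ is dihedral and $e_\ell$ is even, so $\chi_\ell$ factors through $G_6$. It is non-trivial on $G_6\cap\SL_2(\ZZ_6)$, because $G$ has full determinant. Since $G_6'=G_2'\times G_3'$, it agrees there with a product of $\delta$ and $\varepsilon_3$. This again gives the claim.

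Each such product defines a ramified double cover of $Y$. If it involves $\delta$, it ramifies at the cusps. If not, it ramifies at an elliptic point. This is because $\varepsilon_3$ takes both values on the three elliptic stabilizers of $N^-(3)$, and $\varepsilon_\ell$ must ramify at some elliptic point of order $2$ of the genus $0$ curve $X_{G_\ell}$. So $X_G$ would have genus at least $2$. Hence $e_\ell=1$, and $i(G)=12i_\ell$ is $60$, $288$, $240$, $360$ or $504$, respectively.

\emph{Case 6: $G_3$ is full and $G_\ell\ne S(5)$.} We have $e_3=1$. Otherwise $\delta|_H=1$, so $G_\ell$ lies in $B(5)$, $N^-(5)$, $B(7)$ or $B(13)$. But their products with $(6;0,3,1)$ have genus $3,4,2,5$.

Let $G(\ell)$ be reducible, so that $i(G)=i_2i_\ell$. The table and (\ref{E:conditions}) give $i_2\in\{2,4,12,24,48\}$ for $B(5)$, $i_2\in\{2,4,12\}$ for $\ell=7$ or $13$, and $i_2=2$ for $B(25)$. In the usual coordinate $x$ on $X_0(13)$, the function $j-1728$ is $x(x^2+6x+13)$ times a square. So for $\ell=13$, Lemma~\ref{L:rank}(c) excludes $G_2=D_{\pm1}$, and $i_2=2$. All the resulting values lie in $\calI$.

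Let $G_\ell$ be dihedral. The table shows that $G_2$ is full and $\delta|_H\ne1$, except that $G\subseteq D_d$ is possible when $G_\ell=N^-(5)$. The curve of $D_1\cap N^-(5)$ has level $10$. It is a double cover of $\PP^1$ branched at a pair of cusps and a pair of elliptic points, so its Jacobian has a rational point of order $2$. By Lemma~\ref{L:rank}(c), $d\notin\{\pm1,\pm5\}$. So in every case $i_2=2$ and $\delta\ne\psi_{\pm\ell}$ on $G$.

If $e_\ell$ were even, we would have $\chi_\ell\wedge\varepsilon_\ell=\delta\wedge\psi_{-1}$ on $G$ by Proposition~\ref{P:order3}(a). This forces $\delta=\psi_{\pm\ell}$. Hence $e_\ell\in\{1,3\}$. If $e_\ell=1$, then $i(G)=2i_\ell\in\calI$. If $e_\ell=3$, then $G_\ell$ is $N^-(5)$, $N^+(7)$ or $N^-(11)$, and the first gives $i(G)=120$.

In the other two cases $\delta\ne\chi_3$, so $Q_\ell$ is a quotient of just one of $G_2'$ and $G_3'$. By Lemma~\ref{L:common}(a), the quotient $S_3$ of $G_2$ or of $G_3$ factors through $G_\ell$. The first option gives genus at least $2$ by Lemma~\ref{L:common}(c). The second gives an admissible group of odd level and index at least $6\cdot28$, contrary to (\ref{E:108}).

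\emph{Case 7: $G_3$ is full and $G_5=S(5)$.} The products of $t(S(5))$ with $(8;0,2,2)$ and $t(N^-(8))$ have genus $2$ and $5$. So either $G_2$ has index at most $2$, or $G_2=N^-(4)$ and $\delta|_H\ne1$. If $e_3=e_5=1$, then $i(G)=5i_2\in\{10,20,40,60\}$.

Since $G(5)'\cong\SL_2(\FF_3)$, both $e_3$ and $e_5$ lie in $\{1,3,12,24\}$. If $e_3>1$, then $\delta=\chi_3$. If $e_5>1$, then $G$ acts by $\chi_5$ on a quotient of $G_6'$ of order $3$. It acts on the chief factors of order $3$ inside $G_6'$ by $\delta$ or $\chi_3$, so $\delta=\chi_5$. Hence at most one of $e_3$ and $e_5$ exceeds $1$. When one does, $\delta|_H=1$ and $\delta\ne\psi_{\pm1}$, so $i_2=2$. Then $i(G)\in\{30,120,240\}$.

This completes the proof of Theorem~\ref{T:group}. \qed

\section{Examples}\label{S:examples}

\begin{prop}\label{P:examples}
For each $n\in\calI$ there is an admissible $G$ with $i(G)=n$ such that either $X_G\cong\PP^1_\QQ$, or every admissible subgroup $K\subseteq G$ has $i(K)=n$.
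\end{prop}

\subsection{Genus $0$}
By Lemma~\ref{L:Borel}, the groups $B(N)$ give the following values.
\[
\begin{array}{c|ccccccccccccc}
N&1&2&3&4&6&8&9&10&12&13&16&18&25\\ \hline
n&2&12&16&48&96&192&144&288&384&336&768&864&1200
\end{array}
\]
The next groups have genus $0$ and prime power level, and contain a complex conjugation. Their curves have points over all completions of $\QQ$ except possibly one. So they are isomorphic to $\PP^1_\QQ$ by Hilbert reciprocity and the Hasse principle.
\[
\begin{array}{c|cccccccc}
G&D_{-1}&N^-(4)&N^-(8)&N^+(3)&M_1&M_2&M_4&M_5\\ \hline
n&4&8&32&24&36&72&108&54
\end{array}
\]
\[
\begin{array}{c|ccccccc}
G&B_2^{-1}&S(5)&N^-(5)&N^+(5)&V(5)&N^-(7)&N^+(7)\\ \hline
n&1296&10&40&60&120&84&112
\end{array}
\]
The groups $M_1$, $M_2$, $M_4$ exist by the Schur--Zassenhaus theorem, and $M_5$ is the group of \cite{Elk06}. The group $B_2^{-1}$ has genus $0$ because it contains the stabilizers of the cusps $\pm1/3$ of $X_0(9)$.

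The groups $D_{-1}\cap S(5)$ and $D_1\cap B(7)$ have genus $0$ and a rational cusp. They give $20$ and $576$. The two groups $F$ of types $(6;0,3,1)$ and $(30;0,6,3)$ have genus $0$ and an odd number of cusps, so their curves are $\PP^1_\QQ$. For these, $F'$ contains $[\GL_2(\ZZ_2),K_1]$, which has index $3$ in $\GL_2(\ZZ_2)'$. So the common quotient has order exactly $3$, and we get $6$ and $30$.

\emph{The value $1152$.} Let $G\subseteq B(2)$ be the stabilizer of $f=(\eta(2z)/\eta(z))^6$, a function of level $8$ with $f^4=h$. Its type is $(12;4,0,2)$. Both $f(z)$ and $f(-1/z)$ have rational coefficients, so $G$ contains the diagonal matrices. It also contains $U(4)$, $L(8)$ and the elliptic element $w=\mat1{-1}2{-1}$. Put $v=[\tau,w]=\mat{-3}24{-3}$. The diagonal matrices, $U(4)$ and $L(8)$ generate a subgroup of index $16$ in $B(2)$. Adjoining $v$ and then $w$ enlarges it twice, so these elements generate $G$.

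Let $K\subseteq\SL_2(\ZZ_2)$ consist of the matrices congruent to $I$ modulo $8$ with $16\mid c$. It is normal in $B(2)$ and has index $768$ in $\SL_2(\ZZ_2)$. Put $t=\diag(5,1)$. Multiplying out modulo $K$, we find that $U(4)$ and $L(8)$ are central in $G$, that $v$ has order $4$, and that
\[
[t,w]\equiv v^2,\qquad tvt^{-1}\equiv v,\qquad \tau v\tau^{-1}=wvw^{-1}=v^{-1}.
\]
So $G'\subseteq\langle v\rangle K$, and $i_2=192$ by Proposition~\ref{P:pro2}. The group $G\cap N^-(3)$ has genus $0$ and rational cusps, and it gives $6\cdot192=1152$.

\emph{The value $1536$.} Let $G$ be the stabilizer of $f=\sqrt2\,\eta(2z)/\eta(z/2)$. This function has level $16$, and $f^8=\lambda/(1-\lambda)$ with $\lambda$ the Legendre function. So $X_G\cong\PP^1_\QQ$, and $G$ has index $8$ in $K_1$. We have $f(-1/z)=1/f(z)$. Hence a diagonal matrix multiplies $f$ by its value under $\psi_2$, while $U(8)$ multiplies $f$ by $-1$.

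Let $K\subseteq\SL_2(\ZZ_2)$ consist of the matrices congruent to $I$ modulo $16$ with $a\equiv1\pmod{32}$. It is normal in $K_1$ and has index $6144$ in $\SL_2(\ZZ_2)$. The group $G$ contains $K$, the scalars, $\tau$ and $y=\mat5801$. These generate a subgroup of index $64$ in $K_1$, on which $16\mid c$. The group $G$ also contains $x=\mat3{-2}2{-1}$, which fixes the cusp $1$, where $f$ has no zero or pole. The powers of $x$ meet eight cosets of that subgroup, so we have found generators of $G$.

Put $v=[\tau,x]=\mat{-7}{12}4{-7}$. Modulo $K$, it has order $4$ and
\[
[y,x]\equiv v^2,\qquad[\tau,y]\equiv[x,v]\equiv[y,v]\equiv I,\qquad\tau v\tau^{-1}=v^{-1}.
\]
So $G'\subseteq\langle v\rangle K$, and $i(G)=1536$ by Proposition~\ref{P:pro2}.

\subsection{Genus $1$}
For $n=220$, $240$, $360$ and $504$, take $G$ to be
\[
N^-(11),\qquad N^-(3)\cap N^-(5),\qquad N^-(3)\cap N^+(5),\qquad N^-(3)\cap N^-(7).
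\]
By \S\ref{SS:large}, every admissible subgroup $K\subseteq G$ has $i(K)=n$. It remains to see that $X_G(\QQ)$ is infinite. The first curve is an elliptic curve of rank $1$ \cite{Lig77}.

Each of the others is obtained from a curve of genus $0$ by adjoining $j^{1/3}$, so its Jacobian has the form $y^2=x^3+k$. It has good reduction at $2$, so $k$ is not a cube and the rational torsion has order at most $3$. It therefore suffices to find four rational points. For a CM curve whose discriminant is prime to $\ell$, the image modulo $\ell$ lies in $N^+(\ell)$ or $N^-(\ell)$ according as $\ell$ splits or is inert. Since $N^+(3)\subseteq N^-(3)$, we can use the discriminants
\[
\{-7,-8,-43,-67\},\qquad\{-4,-11,-16,-19\},\qquad\{-4,-8,-11,-43\},
\]
respectively. This completes the proof of Proposition~\ref{P:examples}. \qed

\section{Proof of the main theorems}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:main}}
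Combine Proposition~\ref{P:reduction} with Theorem~\ref{T:group}. \qed

\subsection{Proof of Theorem~\ref{T:sharp}}
The group $\SL_2(\FF_\ell)$ is generated by elements of order $\ell$, so its proper subgroups have index at least $\ell$. Hence, if the image of $\rho_E$ has index $n$, then $\rho_{E,\ell}$ is surjective for all $\ell>n$. Theorem~\ref{T:main} with $c=n$ shows that an index occurring infinitely often lies in $\calI$.

Conversely, let $n\in\calI$ and take $G$ from Proposition~\ref{P:examples}. The set $X_G(\QQ)$ is $\PP^1(\QQ)$ or an infinite Mordell--Weil group, so it has no isolated points in the real or any $p$-adic topology. Using the real topology, we find a non-cuspidal rational point with $j\notin\ZZ$, say with $v_p(j)=-e<0$. Using the $p$-adic topology, we see that the set $S$ of rational points with $v_p(j)=-e$ is infinite.

Let $E$ correspond to a point of $S$, and let $\ell>\max\{163,e,p\}$. The theory of the Tate curve gives an element of order $\ell$ in the image of $\rho_{E,\ell}$. This image is irreducible, since $E$ has no rational isogeny of prime degree greater than $163$ \cite{Maz78}. So $\rho_{E,\ell}$ is surjective.

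Apply Proposition~\ref{P:reduction} with $c$ larger than $163$, $e$, $p$ and the level of $G$. For all but finitely many points of $S$, we may conjugate so that $G_E$ is an admissible subgroup of $G$ and the point lifts to $X_{G_E}(\QQ)$. The index of the image of $\rho_E$ is then $i(G_E)$.

In the four cases of genus $1$, this index is $n$. In genus $0$, the points with $G_E\ne G$ lie in the images of finitely many covers of degree at least $2$. They form a thin subset of $\PP^1(\QQ)$, which has density $0$ \cite[\S9.7]{Ser97}. The set $S$ has positive density, so infinitely many of its points have $G_E=G$ and give index $n$. \qed

\end{document}
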